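\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title{Face potentials and the Bernardi torsor on spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a ribbon graph. Baker and Wang attached to each vertex $v$ a simply transitive action $\beta_v$ of $\Pic^0(G)$ on the spanning trees of $G$. They showed that independence of $v$ characterizes planarity (loops must be disregarded here), and that the planar action respects duality and agrees with rotor-routing. We give short proofs of all these statements, including the bijectivity on which the definition of $\beta_v$ rests.

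The main tool is a \emph{potential}: a labeling of the faces by divisor classes in which the labels on the two sides of each edge differ by the boundary of that edge. On a planar graph, a potential gives each edge a weight, and the Bernardi, dual Bernardi and rotor-routing actions can all be read off from the total weight of a tree. Conversely, independence of $v$ produces a potential, and a rank count then forces planarity.
\end{abstract}

\maketitle

\section{Introduction}

The Picard group $\Pic^0(G)$ of a connected graph has the same size as the set $S(G)$ of spanning trees. Ellenberg asked when this can be explained by a natural simply transitive action, making $S(G)$ a \emph{torsor} for the group. Given a ribbon structure and a vertex $v$, rotor-routing provides an action $r_v$ \cite{HLMPPW}. Chan, Church and Grochow \cite{CCG} showed that, for loopless $G$, it is independent of $v$ exactly in the planar case.

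\medskip

Baker and Wang \cite[Theorems 4.1, 5.1, 5.4, 6.1, 7.1]{BW} found a second action with the same behavior, built from Bernardi's tour of a spanning tree \cite{Bernardi}. This paper gives a simpler proof of their results. For a ribbon graph $G$, with loops and multiple edges allowed, we prove the following.

\begin{enumerate}
\item[(1)] (Theorems~\ref{thm:bijective} and \ref{thm:shift}) The Bernardi process started at a vertex $v$ yields a simply transitive action $\beta_v$ of $\Pic^0(G)$ on $S(G)$, which is the same for every starting edge at $v$.
\item[(2)] (Theorems~\ref{thm:planar} and \ref{thm:converse}) If $G$ is planar, all the $\beta_v$ are equal. In general they are all equal if and only if $G$ is planar once its loops are deleted.
\item[(3)] (Theorem~\ref{thm:rotor}) If $G$ is planar, then $\beta_v=r_v$ for every $v$.
\item[(4)] (Theorem~\ref{thm:duality}) If $G$ is planar, duality carries the Bernardi action of $G$ to that of $G^\star$.
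\end{enumerate}

The proviso about loops in (2) is missing from \cite{BW} but cannot be dropped: one vertex with two interlaced loops is a non-planar ribbon graph. As Ding notes in \cite{Ding}, neither action sees loops.

\medskip

The original proofs use a different method for each statement. The converse in (2) is argued by redrawing a minimal picture of $G$ in a fundamental polygon. Statement (3) relies on the root-independence and cycle-reversal theorems of \cite{CCG}, and (4) on comparing the tours of two neighboring trees in both $G$ and $G^\star$. Yuen \cite{Yuen} later shortened the proofs of (4) and of the planar half of (2), by describing the planar Bernardi bijections through orientations of cycles.

The work closest to ours is that of K\'alm\'an, Lee and T\'othm\'er\'esz \cite{KLT}. They described the planar action without a base point, and reproved (3) and (4), in the wider setting of balanced plane digraphs. Their tools are the trinity group of Cavenagh and Wanless \cite{CW}, hypertrees, and a dissection of a root polytope. Other work on the non-planar case includes \cite{Ding,SW}, which settle the conjecture of \cite{BW} on when $\beta_v$ and $r_v$ differ, and \cite{Tot26}, which reproves the theorem of \cite{CCG}.

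\medskip

Our planar arguments rest on one formula. There are edge weights $w(e)\in\Pic^1(G)$ such that the group element taking a tree $T$ to a tree $T'$ is
\[
\sum_{e\in T}w(e)-\sum_{e\in T'}w(e).
\]
In substance this is the description in \cite{KLT}, and the equation \eqref{eq:weight} defining $w$ is, up to sign, the defining relation of the trinity group. What is new here is, first, that the formula follows at once from the fact that a tour has to enter every face. Statements (3) and (4) then take a few lines each. Second, the potential behind the weights also gives the converse in (2), by linear algebra and without drawings.

We assume only Kirchhoff's theorem, Euler's formula, the classical facts about planar duals, and the existence of the rotor-routing action, all stated below. No result of \cite{ABKS,BW,Bernardi,CCG,KLT,Yuen} is used without proof.

\medskip

Section~\ref{sec:background} fixes notation and proves two small lemmas. Sections~\ref{sec:bijective} and \ref{sec:torsor} construct the action and prove (1). Section~\ref{sec:planarity} introduces potentials and proves (2). Statements (4) and (3) are deduced in Sections~\ref{sec:duality} and \ref{sec:rotor}.

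\section{Background}\label{sec:background}

\subsection{Darts and divisors}

Graphs are finite and connected and have at least one edge. We write $V$ and $E$ for the sets of vertices and edges, and put $g=|E|-|V|+1$. Each edge, even a loop, has two orientations, called \emph{darts}. A dart $h$ has a reverse $\bar h$, a tail $t(h)$, and a head $t(\bar h)$. It \emph{enters} a set $X\subseteq V$ if its head is in $X$ and its tail is not; then $\bar h$ \emph{leaves} $X$. For a spanning tree $T$, we write $h\in T$ when the edge of $h$ is in $T$.

Let $\Div(G)$ be the free abelian group on the symbols $(u)$, $u\in V$. For a dart $h$, a set of darts $R$, and a function $\varphi:V\to\ZZ$, put
\[
\partial h=(t(\bar h))-(t(h)),\qquad \partial R=\sum_{h\in R}\partial h,\qquad
\Delta\varphi=-\sum_{h}\varphi(t(h))\,\partial h .
\]
Thus $\Delta$ is the usual Laplacian, and its kernel consists of the constants. The quotient of $\Div(G)$ by the image of $\Delta$ is $\Pic(G)$. We write $[D]$ for the class of $D$, $[u]$ for the class of $(u)$, and $D\sim D'$ when $[D]=[D']$. By Kirchhoff's theorem, the set $\Pic^d(G)$ of classes of degree $d$ has $|S(G)|$ elements.

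The \emph{degree of $D$ on $X$} is the sum of its coefficients over $X$. For $D=\partial R$, it is the number of darts of $R$ entering $X$ minus the number leaving $X$. We will use the following form of the maximum principle twice; compare \cite[Lemma 5.3]{BW}.

\begin{lemma}\label{lem:max}
Let $R$ be a set of darts with $\partial R\sim0$. Suppose that every non-empty $X\subsetneq V$ is entered by some dart not in $R$. Then $\partial R=0$.
\end{lemma}

\begin{proof}
Write $\partial R=\Delta\varphi$, and let $X$ be the set where $\varphi$ is largest. Suppose $X\ne V$. Each dart entering $X$ contributes at least $1$ to the degree of $\Delta\varphi$ on $X$, so this degree is at least the number of such darts. By hypothesis, the degree of $\partial R$ on $X$ is smaller than that number. Hence $X=V$ and $\Delta\varphi=0$.
\end{proof}

\subsection{Ribbon graphs and their duals}

A \emph{ribbon structure} is a permutation $\sigma$ of the darts which, for each vertex $u$, cyclically permutes the darts with tail $u$. We picture $\sigma$ as turning counterclockwise. The \emph{faces} are the orbits of $h\mapsto\overline{\sigma h}$, and $F$ is the set of faces. The orbit $\ell(h)$ containing $h$ is the face on the left of $h$, so $\ell(\bar h)$ is the face on its right. By definition,
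\begin{equation}\label{eq:face}
\ell(\overline{\sigma h})=\ell(h).
\end{equation}
Euler's formula says that $|F|-1\le g$, with equality if and only if the ribbon graph is \emph{planar}.

The \emph{dual} $G^\star$ is the ribbon graph with vertex set $F$, the same edges and darts as $G$, tail map $\ell$, and ribbon structure $\sigma^\star h=\overline{\sigma h}$. Its boundary map is
\[
\partial^\star h=(\ell(\bar h))-(\ell(h)).
\]
Since $\overline{\sigma^\star h}=\sigma h$, the faces of $G^\star$ are the vertices of $G$, and the left face of $h$ in $G^\star$ is $t(h)$. In a drawing, a dart of $G^\star$ is the dart of $G$ turned clockwise, and $\sigma^\star$ turns clockwise. These are the conventions of \cite{BW}.

Suppose $G$ is planar. Then so is $G^\star$, and $T\mapsto T^\star=E\smallsetminus T$ is a bijection $S(G)\to S(G^\star)$. Because the cuts of each graph are the cycles of the other, there is an isomorphism \cite{BdlHN,Biggs}
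\[
\Psi:\Pic^0(G)\longrightarrow\Pic^0(G^\star)\quad\text{with}\quad \Psi[\partial h]=[\partial^\star h]\ \text{ for every dart } h.
\]

\subsection{Rotor-routing}

Fix a sink $y\in V$. A state consists of a chip at some vertex and, for each $u\neq y$, a dart $\rho(u)$ with tail $u$, called the \emph{rotor} at $u$. If the chip is at $x\ne y$, one step replaces $\rho(x)$ by $\sigma\rho(x)$ and moves the chip to the head of the new rotor.

Start with the chip at $x$, and with the rotors given by a spanning tree $T$ directed towards $y$. It is shown in \cite{HLMPPW} that the chip reaches $y$, that the rotors then form a spanning tree $T'$, and that there is an action $r_y$ of $\Pic^0(G)$ on $S(G)$ in which $[x]-[y]$ sends $T$ to $T'$.

\subsection{The Bernardi process}

For a spanning tree $T$, define a permutation $\tau=\tau_T$ of the darts by
\[
\tau h=\begin{cases}\sigma h&\text{if }h\notin T,\\ \sigma\bar h&\text{if }h\in T.\end{cases}
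\]
For $h\in T$, deleting the edge of $h$ splits $T$ into two components. Let $A_h$ be the vertex set of the one containing the head of $h$. The next lemma is the basic property of Bernardi's tour \cite[\S3.1]{Bernardi}.

\begin{lemma}\label{lem:tour}
The permutation $\tau$ is a single cycle. For $h\in T$, the darts with tail in $A_h$ form the segment $\tau h,\tau^2h,\dots,\bar h$ of this cycle.
\end{lemma}

\begin{proof}
Let $h\in T$. As we pass from a dart $k$ to $\tau k$, the tail moves into $A_h$ only if $k=h$, and out of $A_h$ only if $k=\bar h$. So the orbit of $h$ contains $\bar h$, and hence $\tau\bar h=\sigma h$. Thus every orbit is closed under $\sigma$ and under reversal of darts of $T$. Since $T$ is connected and spanning, there is only one orbit. The second claim now follows from the description of how the tail moves.
\end{proof}

Fix a starting dart $a$; this is the initial pair $(v,e)$ of \cite{BW}, with $v=t(a)$. The \emph{tour} of $T$ lists all darts in the order $a,\tau a,\tau^2a,\dots$. Let $N_a(T)$ be the set of darts $h\notin T$ that come before $\bar h$ in this list. It contains one dart of each of the $g$ edges outside $T$. The \emph{Bernardi divisor} of $T$ is
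\[
\beta_a(T)=\sum_{h\in N_a(T)}(t(h)).
\]

\section{Bijectivity}\label{sec:bijective}

The following theorem is due to Bernardi \cite{Bernardi} and An, Baker, Kuperberg and Shokrieh \cite{ABKS}, taken together. Like them, we argue with orientations.

\begin{theorem}\label{thm:bijective}
For every dart $a$, the map $T\mapsto[\beta_a(T)]$ is a bijection from $S(G)$ to $\Pic^g(G)$.
\end{theorem}

\begin{proof}
By Kirchhoff's theorem, injectivity suffices. Let $y=t(a)$, and let $O(T)$ be the orientation of $G$ consisting of $N_a(T)$ and the darts of $T$ directed towards $y$. Its tails add up to $\beta_a(T)+\sum_{u\ne y}(u)$.

Let $T\ne T'$. Their tours agree up to and including the first dart $h$ that lies in just one of the two trees; say $h\in T$. Put $R=O(T)\smallsetminus O(T')$. Reversing $R$ turns $O(T)$ into $O(T')$, so
\[
\partial R=\beta_a(T')-\beta_a(T).
\]

We first show that $\partial R\neq0$. Both tours reach $h$ before $\bar h$. Hence $y\notin A_h$ and $\bar h\in O(T)$, while $h\in O(T')$. So $\bar h$ is a dart of $R$ leaving $A_h$. Now let $k\in O(T)$ enter $A_h$. Then $k\ne h$, so $k\notin T$, and $k$ precedes $\bar k$ in the tour of $T$. By Lemma~\ref{lem:tour}, the darts with tail in $A_h$ form a block directly after $h$. This block contains $\bar k$ but not $k$, so $k$ precedes $h$. As the tours agree that far, $k\in N_a(T')$, and so $k\notin R$. Therefore $\partial R$ has negative degree on $A_h$.

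Finally, let $\emptyset\ne X\subsetneq V$. If $y\in X$, some dart of $T'$ directed towards $y$ enters $X$. If $y\notin X$, some dart of $T$ directed away from $y$ enters $X$. In neither case is that dart in $R$. Lemma~\ref{lem:max} now gives $\partial R\not\sim0$.
\end{proof}

\begin{remark}
A \emph{break divisor} is obtained from a spanning tree by orienting the remaining edges arbitrarily and adding up their tails. The last paragraph of the proof applies to any two such orientations, so equivalent break divisors are equal. Hence $\beta_a$ is also a bijection onto the set of break divisors, which is the form used in \cite{BW}.
\end{remark}

\section{The Bernardi action}\label{sec:torsor}

By Theorem~\ref{thm:bijective}, each dart $a$ defines a simply transitive action of $\Pic^0(G)$ on $S(G)$, in which the element taking $T$ to $T'$ is $[\beta_a(T')-\beta_a(T)]$. Two darts $a,b$ define the same action if and only if $[\beta_b(T)-\beta_a(T)]$ does not depend on $T$. The formula in the next theorem comes from the proof of \cite[Theorem 4.1]{BW}; we obtain it by advancing the starting dart along the tour.

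\begin{theorem}\label{thm:shift}
For every dart $a$ and every spanning tree $T$,
\[
\beta_{\sigma a}(T)-\beta_a(T)\sim\partial a .
\]
Hence all darts with tail $v$ define the same action, denoted $\beta_v$.
\end{theorem}

\begin{proof}
Starting at $\tau h$ instead of $h$ moves $h$ from the front of the list to the back. Therefore
\begin{equation}\label{eq:step}
\beta_{\tau h}(T)-\beta_h(T)=\begin{cases}\partial h&\text{if }h\notin T,\\ 0&\text{if }h\in T.\end{cases}
\end{equation}
This settles the case $a\notin T$. If $a\in T$, then by Lemma~\ref{lem:tour} the tour gets from $a$ to $\sigma a=\tau\bar a$ by passing $a$ and then all darts with tail in $A=A_a$. The boundaries of the darts with tail in $A$ add up to $-\Delta\chi_A$, where $\chi_A$ is the indicator function. Those in $T$ cancel in pairs, except for $\bar a$. Summing \eqref{eq:step} gives
\[
\beta_{\sigma a}(T)-\beta_a(T)=-\Delta\chi_A-\partial\bar a\sim\partial a.\qedhere
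\]
\end{proof}

\section{Potentials, planarity, and the base vertex}\label{sec:planarity}

\begin{definition}
A \emph{potential} on a ribbon graph $G$ is a map $\pi:F\to\Pic(G)$ such that $\pi(\ell(h))-\pi(\ell(\bar h))=[\partial h]$ for every dart $h$.
\end{definition}

Equivalently, $\pi$ is a potential if the class
\begin{equation}\label{eq:weight}
w(h)=[t(h)]+\pi(\ell(h))
\end{equation}
is the same for $h$ and $\bar h$. We then call it the \emph{weight} of the edge, and write $w(T)$ for the total weight of a set of edges $T$.

\subsection{The planar case}\label{sec:planarcase}

Let $G$ be planar, and fix a face $f_0$. Since $\Psi[\partial h]=[\partial^\star h]$, the map
\begin{equation}\label{eq:pi}
\pi(f)=\Psi^{-1}[(f_0)-(f)]
\end{equation}
is a potential. We use this potential and its weights whenever $G$ is planar.

The next lemma reflects the known fact that the tour of $T$ also goes around $T^\star$; see \cite[\S8.2]{Bernardi} and \cite[\S5]{Yuen}.

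\begin{lemma}\label{lem:faces}
If $G$ is planar, then $\ell$ maps $N_a(T)$ bijectively onto $F\smallsetminus\{\ell(\bar a)\}$.
\end{lemma}

\begin{proof}
Follow the face on the right of the current dart during the tour. By \eqref{eq:face}, the face on the right of $\tau h$ is $\ell(\bar h)$ if $h\in T$, and $\ell(h)$ if $h\notin T$. Given $f\ne\ell(\bar a)$, let $\tau h$ be the first dart of the tour with $f$ on its right. It is not $a$, so the face has just changed, which means that $h\notin T$ and $\ell(h)=f$. The dart $\bar h$ also has $f$ on its right, so it comes after $h$. Thus $h\in N_a(T)$.

So the image of $N_a(T)$ contains $F\smallsetminus\{\ell(\bar a)\}$. By Euler's formula, both $N_a(T)$ and this set have $g$ elements.
\end{proof}

\begin{theorem}\label{thm:planar}
If $G$ is planar, then for every dart $a$ and all spanning trees $T,T'$,
\begin{equation}\label{eq:main}
[\beta_a(T')-\beta_a(T)]=w(T)-w(T').
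\end{equation}
In particular, $\beta_v$ does not depend on $v$.
\end{theorem}

\begin{proof}
Sum \eqref{eq:weight} over $h\in N_a(T)$. By Lemma~\ref{lem:faces},
\[
w(E)-w(T)=[\beta_a(T)]+\sum_{f\ne\ell(\bar a)}\pi(f).
\]
Subtract this from the same identity for $T'$.
\end{proof}

\subsection{The converse}

\begin{lemma}\label{lem:potential}
A loopless ribbon graph that has a potential is planar.
\end{lemma}

\begin{proof}
Consider integer $1$-chains, that is, combinations of darts subject to $\bar h=-h$. Both $\partial$ and $\partial^\star$ extend linearly to chains. For $\varphi:V\to\ZZ$, put $d\varphi=-\sum_h\varphi(t(h))\,h$. The coefficient of a dart in $d\varphi$ is the increase of $\varphi$ along it. We have $\partial d\varphi=\Delta\varphi$. We also have $\partial^\star d\varphi=0$, because $\sum_{t(h)=u}\partial^\star h$ telescopes for each vertex $u$, by \eqref{eq:face}.

Let $R$ be a directed cycle of $G^\star$ that uses no edge of some spanning tree $T$ of $G$. Summing the defining equation of the potential around $R$ gives $\partial R\sim0$. Every non-empty $X\subsetneq V$ is entered by a dart of $T$, so $\partial R=0$ by Lemma~\ref{lem:max}.

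Now let $c$ be any chain with $\partial^\star c=0$. For each spanning tree $T$, choose $\varphi_T$ so that $c-d\varphi_T$ vanishes on $T$. This chain is a flow on $G^\star$, so it is a sum of directed cycles of $G^\star$ avoiding $T$. By the previous paragraph it is killed by $\partial$, that is,
\[
\Delta\varphi_T=\partial c .
\]
This determines $\varphi_T$ up to a constant, so the chain $c-d\varphi_T$ is the same for all $T$. It therefore vanishes on every spanning tree. Since $G$ has no loops, every edge lies in a spanning tree, and so $c=d\varphi_T$.

Thus the kernel of $\partial^\star$ lies in the image of $d$. Comparing ranks gives $|E|-|F|+1\le|V|-1$, or $g\le|F|-1$. By Euler's formula, $G$ is planar.
\end{proof}

\begin{theorem}\label{thm:converse}
The action $\beta_v$ is independent of $v$ if and only if the ribbon graph obtained from $G$ by deleting its loops is planar.
\end{theorem}

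\begin{proof}
Both conditions hold if $|V|=1$. Otherwise each $\beta_v$ can be computed from a non-loop dart $a$. Deleting the loops just removes their darts from every tour, which changes $\beta_a(T)$ by a fixed divisor and leaves $\beta_v$ unchanged. So we may assume that $G$ is loopless. Then ``if'' is Theorem~\ref{thm:planar}.

Suppose $\beta_v$ is independent of $v$. For each dart $h$, the class $[\beta_{\sigma\bar h}(T)-\beta_h(T)]$ is then independent of $T$. Some spanning tree contains $h$, and for that tree the class is $0$ by \eqref{eq:step}. So it is $0$ for every tree.

Fix $T$ and put $p(h)=[\beta_{\sigma h}(T)]$. We have just shown that $p(\bar h)=[\beta_h(T)]$ for all $h$. Replacing $h$ by $\sigma h$ gives $p(\overline{\sigma h})=p(h)$, so $p(h)$ depends only on the face $\ell(h)$. Moreover, $p(h)-p(\bar h)=[\partial h]$ by Theorem~\ref{thm:shift}. So $p$ defines a potential, and Lemma~\ref{lem:potential} applies.
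\end{proof}

\section{Planar duality}\label{sec:duality}

Equation \eqref{eq:weight} involves one vertex and one face, and duality exchanges the two. So the argument for Theorem~\ref{thm:planar} can be run on $G^\star$ with the same weights.

\begin{theorem}\label{thm:duality}
If $G$ is planar, the Bernardi actions of $G$ and $G^\star$ satisfy
\[
(\gamma\cdot T)^\star=\Psi(\gamma)\cdot T^\star\qquad\text{for all }\gamma\in\Pic^0(G),\ T\in S(G).
\]
\end{theorem}

\begin{proof}
Extend $\pi$ linearly to $\Div(G^\star)$. By \eqref{eq:pi}, $\pi(D)=-\Psi^{-1}[D]$ when $D$ has degree $0$.

Fix a dart $a$, and let $N^\star_a$ and $\beta^\star_a$ refer to $G^\star$. The set $N^\star_a(T^\star)$ contains one dart of each edge of $T$. As $h$ runs over this set, the terms $(\ell(h))$ add up to $\beta^\star_a(T^\star)$. By Lemma~\ref{lem:faces} for $G^\star$, the vertex $t(h)$ runs once over $V\smallsetminus\{t(\bar a)\}$. So summing \eqref{eq:weight} over this set gives
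\[
w(T)=\sum_{u\ne t(\bar a)}[u]+\pi\bigl(\beta^\star_a(T^\star)\bigr).
\]
Let $T'=\gamma\cdot T$. Subtracting the same identity for $T'$ and using \eqref{eq:main}, we get
\[
\gamma=w(T)-w(T')=\Psi^{-1}\bigl[\beta^\star_a({T'}^\star)-\beta^\star_a(T^\star)\bigr].
\]
Thus $\Psi(\gamma)$ takes $T^\star$ to ${T'}^\star$.
\end{proof}

\section{Comparison with rotor-routing}\label{sec:rotor}

We compare the two actions through a quantity that each step of rotor-routing preserves. The idea of studying rotor-routing up to linear equivalence, rather than following the chip, is taken from T\'othm\'er\'esz \cite{Tot18}.

\begin{theorem}\label{thm:rotor}
If $G$ is planar, then $r_y=\beta_y$ for every vertex $y$.
\end{theorem}

\begin{proof}
Suppose a step turns a rotor from $h$ to $\sigma h$, so that the chip moves from $t(h)$ to $t(\overline{\sigma h})$. By \eqref{eq:face} and \eqref{eq:weight},
\[
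w(\sigma h)-w(h)=w(\overline{\sigma h})-w(h)=[t(\overline{\sigma h})]-[t(h)].
\]
So the class of the chip's position, minus the total weight of the rotors, never changes.

If $[x]-[y]$ sends $T$ to $T'$ under $r_y$, it follows that $[x]-w(T)=[y]-w(T')$. By \eqref{eq:main}, $[x]-[y]$ also sends $T$ to $T'$ under $\beta_y$. These classes generate $\Pic^0(G)$.
\end{proof}

\begin{remark}
Together with Theorems~\ref{thm:planar} and \ref{thm:duality}, this reproves that planar rotor-routing is independent of the sink \cite{CCG} and compatible with duality \cite{CGMPWY}.
\end{remark}

\end{document}
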